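# The List Size of Random Linear Codes over Every Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $p\in(0,1)$. We determine the list size at radius $pn$ of a random linear code in $\mathbb F_q^n$ of rate $1-H_q(p)-\varepsilon$, for all $q$ and $\varepsilon$, up to factors depending only on $p$. We do the same for average-radius list decoding.

In particular, the best constant in the bound $C_{p,q}/\varepsilon$ of Guruswami, Håstad and Kopparty is $(1+o(1))\,p^2\ln q/H(p)$ as $q\to\infty$, where $H$ is the binary entropy in nats. The best previous upper bound was $O(q/\ln q)$, and it was open whether the constant is bounded. We also show that random linear codes come within $\varepsilon$ of the generalized Singleton bound over fields of size $2^{O(1/\varepsilon)}$.

The main ingredient is a structure theorem: a list can be built one dimension at a time, adding boundedly many lines and $O(\ln q)$ other points at each step.

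## 1 Introduction

A $q$-ary code that corrects a fraction $p$ of errors with short lists has rate at most about $1-H_q(p)$, where $H_q$ is the $q$-ary entropy function. A random code whose rate is $\varepsilon$ below this limit has lists of size $O(1/\varepsilon)$, whatever the alphabet. We ask how much is lost, as a function of the alphabet, when the code is required to be linear.

**List decoding.** For $\mathcal C\subseteq\mathbb F_q^n$, let $L(\mathcal C)$ be the largest number of codewords in a Hamming ball of radius $pn$. Let $\bar L(\mathcal C)$ be the largest size of a set of codewords whose *average* distance from some word is at most $pn$. Thus $L\le\bar L$.

A random linear code of rate $R$ is a uniformly random subspace of dimension $\lfloor Rn\rfloor$. "With high probability" (w.h.p.) means with probability $1-2^{-\Omega(n)}$, all other parameters being fixed.

**Status of the problem.** At rate $1-H_q(p)-\varepsilon$, Guruswami, Håstad and Kopparty [GHK] proved $L\le C_{p,q}/\varepsilon$ w.h.p. Guruswami, Li and Singhal [GLS] extended this to $\bar L$. For $q=2$, both quantities are $H_2(p)/\varepsilon+O(1)$ [LW, GLM+].

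Yuan and Zhu [YZ] and Silas [Sil] proved $L\le H_q(p)/\varepsilon+O_{p,q}(1)$ for every $q$. Silas also obtained $L\le H_q(p)/\varepsilon+1$ for $\varepsilon<\varepsilon_0(p,q)$. These bounds match the lower bound of [GLM+] when $\varepsilon$ is small enough in terms of $q$.

Much less is known uniformly in $q$. Kumar and Mon [KM] proved $L=O(q/\varepsilon)$, and [YZ] proved $\bar L=O(q/(\varepsilon\ln q))$. It was asked in [GLS] whether an absolute constant can replace $C_{p,q}$. For $\bar L$, this was refuted in [YZ] using radii $p=1-\Theta(1/q)$. For $L$ it remained open. For fixed $p$, no lower bound growing with $q$ was known for either notion.

**Our contribution.** For each fixed $p$ we find the order of $L$ and $\bar L$ over the whole range of $q$ and $\varepsilon$, and the asymptotic value of $C_{p,q}$. The answer to the question of [GLS] is negative for ordinary list decoding too, at every radius. However, the constant grows only logarithmically in $q$.

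The obstruction is a ball containing about $\ln q$ entire affine lines of codewords. Our upper bound shows that nothing worse occurs.

## 2 Results and Methods

Throughout, $p\in(0,1)$ is fixed and $q$ is a prime power with $p<1-1/q$. The positive constants $c,C$, and those implicit in $O(\cdot)$ and $\Theta(\cdot)$, depend only on $p$ and may change from line to line. Terms $o(1)$ tend to zero as $q\to\infty$, uniformly in the other parameters. We write $H(x)=-x\ln x-(1-x)\ln(1-x)$.

**Theorem 1.** *Let $0<\varepsilon<1-H_q(p)$. A random linear code of rate $1-H_q(p)-\varepsilon$ satisfies the following w.h.p.*

*(a)* $\displaystyle L=\Theta\Big(\frac1\varepsilon+\frac{\min(q,1/\varepsilon)\,\ln q}{\ln(2+q\varepsilon)}\Big)$.

*(b)* $\displaystyle \bar L=\Theta\Big(\frac{\ln q}{\varepsilon\ln(2+q\varepsilon)}\Big)$.

*(c) $L\le H_q(p)/\varepsilon+Cq\ln q$. If $\varepsilon\le c/(q\ln q)$, then $L\le H_q(p)/\varepsilon+1$.*

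So $L$ has order $1/\varepsilon$ when $\varepsilon\le1/(q\ln q)$, and again when $q\ge\varepsilon^{-1.01}$, but has order $q\ln q$ at $\varepsilon=1/q$. By (a), both the additive term and the range of $\varepsilon$ in (c) are optimal up to constants as $q\to\infty$.

Let $C_{p,q}$ be the infimum of the numbers $K$ such that, for every $\varepsilon$, we have $L\le K/\varepsilon$ w.h.p. Define $\bar C_{p,q}$ likewise for $\bar L$.

**Theorem 2.** *Both $C_{p,q}$ and $\bar C_{p,q}$ equal $(1+o(1))\dfrac{p^2}{H(p)}\ln q$.*

We do not determine how the constants in Theorem 1 depend on $p$. When $p$ approaches $1-1/q$, the bounds of [KM, YZ] can be better than ours.

We now describe the proof. Put $\ell=\ln q$ and $h(x)=\ell H_q(x)=x\ln(q-1)+H(x)$. Let $\nu_x$ be the law on $\mathbb F_q$ that has mass $1-x$ at zero and is uniform elsewhere. Its entropy $h(x)$ is the largest possible for that mass at zero. For $x\le 1-1/q$ we have $x\ell\le h(x)\le x\ell+H(x)$.

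Fix $p'>p$ with $p'<1-1/q$ for every admissible $q$. On $[p,p']$ we have $h'=\Theta(\ell)$ and $h'=\ell+O(1)$. Hence there is $\varepsilon_0=\varepsilon_0(p)>0$ such that, for $0<\varepsilon\le2\varepsilon_0$, the equation $h(\rho)=h(p)+\varepsilon\ell$ has a solution $\rho(\varepsilon)\in(p,p']$ with $\rho(\varepsilon)<3p/2$. It satisfies
$$\rho(\varepsilon)-p=\Theta(\varepsilon)\qquad\text{and}\qquad\rho(\varepsilon)-p=(1+o(1))\varepsilon .$$

**Definition.** A *configuration* consists of a finite-dimensional $\mathbb F_q$-space $E$, a linear hyperplane $V$, a spanning set $S$ contained in a coset of $V$ other than $V$, and a random linear functional $Z$ on $E$. For a subspace $A$, let $\mathbf H(A)$ be the Shannon entropy of $Z|_A$ in nats. The configuration is *$\alpha$-expanding* if $\mathbf H(W)\ge\alpha\dim W$ for all $W\le V$.

A subset of $S$, together with its span, is again an $\alpha$-expanding configuration. A point $s$ is a *zero* if $Z(s)=0$. Given $\rho\in[p,p']$, put $b=1-\rho$ and define the *excess*
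$$w_s=\Pr[Z(s)=0]-b,\qquad w(T)=\sum_{s\in T}w_s .$$

**Theorem 3.** *Let $\rho\in[p,p']$, and consider an $h(\rho)$-expanding configuration with $w_s\ge\tau>0$ for all $s\in S$.*

*(i) $w(S)\le C\ell/\ln(2+q\tau)$.*

*(ii) $w(S)\le(1+o(1))\rho^2\ell/H(\rho)$.*

*(iii) Suppose $\rho=\rho(\varepsilon)$ and $\tau=\rho-p$. Then $|S|\le H_q(p)/\varepsilon+Cq\ell$. If $\varepsilon\le c/(q\ell)$, then $|S|\le H_q(p)/\varepsilon+1$.*

Two structural lemmas drive the proof. Both assume the hypotheses of Theorem 3, and they involve constants $\eta,q_0,M$ depending only on $p$.

The *distance* between two points is the probability that exactly one of them is a zero. A *cluster* is a subset of $S$ of diameter at most $\eta$. Let $\pi(T)$ be the probability that $T$ contains a zero. Call $T$ *tame* if it is empty or $w(T)\le\pi(T)-b$.

**Lemma 4 (flags).** *There is a complete flag $0=A_0<\dots<A_D=E$ such that each set $T_i=S\cap(A_i\setminus A_{i-1})$ is nonempty and is a union of at most $M$ clusters. If $q<q_0$, then $|T_i|\le M$.*

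**Lemma 5 (clusters).** *If $q\ge q_0$, every cluster is the union of a collinear set and a tame set of size $O(\ell)$.*

Expansion allows a total entropy loss of at most $\ell$ along the flag. We show that each step loses entropy in proportion to its excess, which bounds $w(S)$.

### 2.1 Larger alphabets

The encoding behind Lemma 5 also gives a bound with no hidden constants.

**Theorem 6.** *Let $q$ be a prime power, $m\ge1$ an integer, and $p,R\in(0,1)$. If*
$$p+\frac{3H(p)}{\ln q}<\frac m{m+1}(1-R),$$
*then a random linear code of rate $R$ has $\bar L\le m$ w.h.p.*

Thus $q>2^{3/\varepsilon}$ suffices for radius $\frac m{m+1}(1-R)-\varepsilon$, for all $m$ and $R$. For radius $1-R-\varepsilon$ and list size $O(1/\varepsilon)$, the earlier field sizes were $2^{O(1/\varepsilon^2)}$ [AGG+] and $2^{O(\log(1/\varepsilon)/\varepsilon)}$ [GG]. At that radius and fixed $R$, the capacity bound forces $q\ge2^{\Omega(1/\varepsilon)}$, so our field size is optimal up to the constant in the exponent.

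## 3 Proof of the upper bounds in Theorems 1 and 2

Distinct codewords $c_1,\dots,c_m$ and a center $y$ define a configuration as follows. Let $S=\{(c_j,1)\}\subseteq\mathbb F_q^n\times\mathbb F_q$ and $E=\operatorname{span}S$. Let $V$ consist of the vectors of $E$ with last coordinate zero. Put $Z(x,t)=x_i-ty_i$, with $i$ uniform in $[n]$. Then $\Pr[Z(c_j,1)\ne0]$ is the relative distance from $c_j$ to $y$.

The next lemma is the usual type-counting argument, as in [MRRSW].

**Lemma 7.** *Fix $m$ and $\alpha<(1-R)\ell$. W.h.p., every configuration defined by at most $m$ codewords of a random linear code of rate $R$ is $\alpha$-expanding.*

*Proof.* A violating subspace of dimension $d<m$ gives an $n\times d$ matrix of rank $d$ whose columns are codewords and whose empirical row distribution has entropy below $\alpha d$. At most $(n+1)^{q^d}e^{\alpha dn}$ matrices have such a row distribution. Each one of rank $d$ lies in the code with probability at most $q^{-(1-R)dn}$. Take a union bound. ∎

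If $\varepsilon\le\varepsilon_0$, choose $\varepsilon'<\varepsilon$ arbitrarily close to $\varepsilon$. Otherwise let $\varepsilon'=\varepsilon_0$. Apply Lemma 7 with $\alpha=h(\rho)$, where $\rho=\rho(\varepsilon')$, and with $m$ the least integer exceeding the bound to be proved. It suffices to exclude lists of exactly $m$ words, since deleting the farthest word does not increase the average distance.

Suppose $m$ codewords have average distance at most $pn$ from $y$. Then $w(S)\ge m(\rho-p)$. Put $\tau=(\rho-p)/2$. The points with $w_s\ge\tau$ have total excess at least $m\tau$, so Theorem 3(i) gives the upper bound in Theorem 1(b).

For $\varepsilon>\varepsilon_0$ that bound is $O(1)$, which implies (c). For $\varepsilon\le\varepsilon_0$, part (c) follows from Theorem 3(iii). The upper bound in (a) follows from (b) when $\varepsilon\ge1/q$, and from (c) otherwise.

Now let $q\to\infty$. If $\varepsilon>1/\ell$, then (b) gives $\varepsilon\bar L=O(1)$. If $\varepsilon\le1/\ell$, then $\rho=p+o(1)$. Theorem 3(ii), applied to the points of positive excess, then gives $\varepsilon\bar L\le(1+o(1))p^2\ell/H(p)$. This is the upper bound in Theorem 2. ∎

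## 4 Proof of Theorem 3

Put $\alpha=h(\rho)$, $\nu=\nu_\rho$ and $\lambda=h'(\rho)=\ln\frac{(q-1)b}{\rho}$. Then $\alpha=\ln\frac{q-1}\rho-b\lambda$. Define
$$\Gamma(A)=\alpha\dim A-\mathbf H(A).$$
We repeatedly use Gibbs' inequality: $\mathbf H(X)\le\mathbb E[-\ln Q(X)]$ for every probability distribution $Q$. We also need three facts.

**(F1)** *Every subspace has $\Gamma(A)\le\alpha\le\ell$. If $A$ is spanned by points of $S$, then $\Gamma(A)\ge0$.*

The first claim is expansion applied to $A\cap V$. The second is subadditivity of entropy.

**(F2)** *If $0\ne v\in V$, then $\Pr[Z(v)=0]\le b$.*

Otherwise $Z(v)$ has entropy less than $\alpha$.

**(F3)** *There is $c_1=c_1(p)>0$ such that $\Pr[Z|_W=0]\le b-c_1/\ell$ for every two-dimensional $W\le V$.*

Call this probability $x$, and let $\tilde h(y)=y\ln(q^2-1)+H(y)$. By concavity,
$$2\alpha\le \tilde h(1-x)\le \tilde h(\rho)+(b-x)\tilde h'(\rho),$$
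where $0<\tilde h'(\rho)=O(\ell)$. Also $2\alpha-\tilde h(\rho)=H(\rho)-\rho\ln\frac{q+1}{q-1}$. This is positive, because $H(\rho)/\rho$ is decreasing and its value at $1-1/q$ is $\ln\frac q{q-1}+\frac{\ell}{q-1}>\ln\frac{q+1}{q-1}$. It tends to $H(\rho)$ as $q\to\infty$, so it is at least $c$. This proves (F3).

If a collinear set $T$ has $j\ge2$ points, then two zeros force all its points to be zeros. If $x$ is the probability of that event, then
$$w(T)=j(x-b)+\Pr[T\text{ has exactly one zero}].\tag{1}$$
Since $x\le b$ by (F2), collinear sets are tame. Single points are also tame.

**Lemma 8 (one step).** *Let $A$ be a hyperplane of $A'\le E$, and let $\kappa=\Gamma(A')-\Gamma(A)$ be the cost of this step. Let $T\subseteq S\cap(A'\setminus A)$ have $j\ge1$ points.*

*(a) $\kappa\ge\alpha-h(\rho-w_s)>0$ for every $s\in T$.*

*(b) If $T$ is tame, then $\kappa\ge w(T)\ln\big(1+(e^\lambda-1)/j\big)$.*

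*(c) If $T$ is not collinear, then $\kappa\ge c$.*

*(d) If $T$ is not a cluster, then $\kappa\ge c\eta\ell$.*

*(e) If $j\ge2$, then $\kappa\ge c\Pr[Z(u)\ne0]$ for some nonzero $u\in A$.*

*Proof.* We have $\kappa=\alpha-\mathbf H(A'\mid A)$, which gives (a).

Let $k$ be the number of zeros in $T$, and let $f(y)=\ln(1+(e^\lambda-1)y)$. Given $Z|_A$, there are $q$ extensions to $A'$, and each point of $T$ vanishes under exactly one of them. So the weights $\frac\rho{q-1}e^{f(k/j)}$ sum to one over the extensions. Gibbs' inequality gives
$$\kappa\ge\mathbb E f(k/j)-b\lambda\ge\mathbb E\,\varphi(k/j),\qquad\text{where }\varphi(y)=f(y)-\lambda y.\tag{2}$$
The function $\varphi$ is strictly concave and vanishes at $0$ and $1$. Its values at $\frac13,\frac12,\frac23$ are at least $c\ell$.

For (d), apply (2) to two points at distance greater than $\eta$. For (c), apply it to three non-collinear points. By (F3), the event $0<k<3$ then has probability at least $c_1/\ell$.

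For (b), the case $j=1$ is (2). Otherwise put $f_1=f(1/j)$. Concavity gives $f(k/j)\ge f_1+(k-1)\frac{\lambda-f_1}{j-1}$ for $k\ge1$. Moreover,
$$\mathbb E(k-1)_+=b(j-1)+w(T)+b-\pi(T).\tag{3}$$
Substituting into (2),
$$\kappa\ge f_1w(T)+\frac{jf_1-\lambda}{j-1}\big(\pi(T)-b-w(T)\big)\ge f_1w(T),$$
because $jf_1\ge\lambda$.

For (e), take distinct $s,s'\in T$, and let $u$ span $\langle s,s'\rangle\cap A$. Give each extension the weight $\sqrt{\nu(Z(s))\nu(Z(s'))}$. These weights sum to $1$ if $Z(u)=0$. Otherwise they sum to $1-\big(\sqrt b-\sqrt{\rho/(q-1)}\big)^2\le e^{-c}$. Since $\mathbb E[-\ln\nu(Z(s))]=\alpha-\lambda w_s\le\alpha$, and likewise for $s'$, Gibbs' inequality gives (e). ∎

Take the flag of Lemma 4. Its costs $\kappa_i$ are positive and sum to at most $\alpha$. By Lemmas 4 and 5, each $T_i$ is a union of at most $2M$ tame sets, each of size $O(q)$.

**Proof of (i).** A tame set $T$ has $w(T)\le1$, so $|T|\le1/\tau$. Since $e^\lambda-1=\Theta(q)$, Lemma 8(b) gives $\kappa_i\ge c\,w(T_i)\ln(2+q\tau)$. Sum over $i$. ∎

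**Proof of (ii).** Fix a small $\delta>0$ and let $q\to\infty$.

By Lemma 8(d), only $O(1)$ of the $T_i$ fail to be clusters, and each has excess at most $2M$. Split every other $T_i$ by Lemma 5. By Lemma 8(b), the pieces of size at most $\sqrt q$ have total excess $O(\sum_i\kappa_i/\ell)=O(1)$. What remains is at most one collinear set $P_i\subseteq T_i$ for each $i$, with $|P_i|>\sqrt q$.

Let $u_i$ span $\langle P_i\rangle\cap A_{i-1}$, and put
$$\gamma_i=\Pr[Z(u_i)\ne0],\qquad x_i=\Pr[Z|_{P_i}=0].$$
If $P_i$ has exactly one zero, then $Z(u_i)\ne0$. Hence (1) gives
$$w(P_i)\le\gamma_i,\qquad 0\le b-x_i\le\gamma_i/\sqrt q,\qquad w(P_i)\le1-x_i\le\rho+o(1).$$

*Case 1: $\gamma_i\ge\rho-\delta$.* The events $Z|_{P_i}=0$ and $Z(u_i)=0$ differ with probability $1-\gamma_i-x_i\le\delta+o(1)$. Therefore
$$\mathbf H(A_i\mid A_{i-1})\le H(\delta+o(1))+(1-x_i)\ell,$$
and so $\kappa_i\ge H(\rho)-H(\delta)-o(1)$. The costs sum to at most $\alpha=(\rho+o(1))\ell$. These sets thus have total excess at most $(1+o(1))\rho^2\ell/(H(\rho)-H(\delta))$.

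*Case 2: $\gamma_i<\rho-\delta$.* By (F2), $u_i\notin V$, so we may rescale $u_i$ into the coset containing $S$. It then has excess greater than $\delta$. By (i), the set $U$ of all these points has size $O(1/\delta)$. Let $G$ record which points of $U$ are zeros.

Let $v_i\in V$ be the direction of $P_i$. Since $u_i$ and $v_i$ span $\langle P_i\rangle$, we have $v_i\in A_i\setminus A_{i-1}$. So the $v_i$ are linearly independent. Apply Gibbs' inequality to $Z(v_i)$, using $\nu$ when $Z(u_i)=0$ and the uniform law otherwise:
$$\begin{aligned}\mathbf H(Z(v_i)\mid G)&\le\gamma_i\ell+x_i\ln\tfrac1b+(1-\gamma_i-x_i)\ln\tfrac{q-1}\rho\\&=\alpha+(b-x_i)\lambda-\gamma_i\ln\tfrac{q-1}{q\rho}\ \le\ \alpha-c\gamma_i .\end{aligned}$$
Expansion on the span of these $v_i$ gives $c\sum_i\gamma_i\le\mathbf H(G)\le|U|\ln2$. These sets therefore have total excess $O(1/\delta)$.

Letting $\delta\to0$ slowly proves (ii). ∎

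**Proof of (iii).** Assume $|S|\ge2$. Let $u\in E\setminus\{0\}$ minimize $\gamma=\Pr[Z(u)\ne0]$. Then $\gamma\le p$. Choose $s\in S$ not proportional to $u$. The plane $\langle s,u\rangle$ contains a nonzero vector of $V$, so (F2) gives $b+\tau-\gamma\le b$. Hence $\gamma\ge\tau=\Theta(\varepsilon)$.

Replace each $A_i$ by $A_i+\langle u\rangle$. The step in which $u$ enters the original flag disappears. Every other step survives and still contains its set $T_i$. The surviving costs sum to
$$\Gamma(E)-\Gamma(\langle u\rangle)\le h(\gamma)\le\gamma\ln(eq/\gamma).$$
By Lemma 8(a,e), each step costs at least $\varepsilon\ell$, and each step with $|T_i|\ge2$ costs at least $c\gamma$. Since $|T_i|=O(q)$,
$$|S|\le\frac{h(\gamma)}{\varepsilon\ell}+Cq\ln(q/\varepsilon).\tag{4}$$
Let $c_2$ be a small constant. If $\varepsilon\ge c_2/(q\ell)$, then (4) gives the first claim.

Suppose instead that $\varepsilon\le c_2/(q\ell)$. Fix a constant $\gamma_0>0$ with $h(\gamma_0)\le h(p)/2$ for all $q$. If $\gamma\le\gamma_0$ and $c_2$ is small enough, each term of (4) is at most $H_q(p)/(2\varepsilon)$.

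If $\gamma>\gamma_0$, return to the original flag. A step with $|T_i|\ge2$ costs at least $c\gamma_0$, which exceeds $|T_i|\varepsilon\ell$ for small $c_2$. So every step costs at least $|T_i|\varepsilon\ell$, and $|S|\varepsilon\ell\le\alpha=h(p)+\varepsilon\ell$. ∎

## 5 Proof of Lemma 4

The constant $\eta$ is fixed in Section 6, and $q_0$ is large in terms of $p$ and $\eta$. Call a set *small* if it is covered by $M$ clusters when $q\ge q_0$, or has at most $M$ points when $q<q_0$.

We show that every nonzero subspace $A$ spanned by points of $S$ has a hyperplane $A'$ with $S\cap(A\setminus A')$ small. We may then assume that $A'$ is spanned by points of $S$, by extending $S\cap A'$ to a spanning set of a hyperplane. This only shrinks the omitted set. Descending from $E$ gives the flag.

Suppose $A$ has no such hyperplane. Let $r$ be a constant chosen below. Take $B\le A$, spanned by points of $S$, of codimension $\min(r,\dim A)$. By (F1),
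$$\Gamma(A)-\Gamma(B)\le\ell.\tag{5}$$
For every $B'$ with $B\le B'<A$, the set $S\cap(A\setminus B')$ is not small.

**Small fields.** Let $q<q_0$ and take $M\ge q_0^{r+1}$. Then $\dim A>r$. Each $B'$ has at most $q^r$ one-dimensional extensions inside $A$, so one of them adds more than $q$ points of $S$. These points are not collinear, and the step costs at least $c$ by Lemma 8(c). Taking $r$ such steps from $B$ to $A$ contradicts (5) when $rc>\ln q_0$.

**Large fields.** Let $q\ge q_0$. Take $r=\lceil6/\eta\rceil$ and an integer $n_0>4r/\eta$. Put $M_0=0$ and $M_e=2^{n_0}M_{e-1}+n_0$, and take $M\ge M_r$.

Given $B'$, choose a minimal $B''$ with $B'<B''\le A$ such that $S\cap(B''\setminus B')$ is not covered by $M_e$ clusters, where $e=\dim(B''/B')$. Such a subspace exists because $A$ qualifies.

We can greedily choose $n_0$ points of this set so that their pairwise distances exceed $\eta/2$ and any $e$ of them are independent modulo $B'$. Indeed, each new point must avoid at most $2^{n_0}$ proper subspaces of $B''$ containing $B'$, and fewer than $n_0$ balls of radius $\eta/2$. By minimality, all the forbidden points are covered by $M_e$ clusters.

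If $\dim A\le r$, apply this with $B'=0$. When $Z|_{B''}\ne0$, fewer than $r$ of the chosen points are zeros. So the probabilities $\Pr[Z(s)=0,\ Z|_{B''}\ne0]$ sum to at most $r$ over the chosen points. The two smallest sum to at most $2r/n_0<\eta/2$. This bounds the distance between the two corresponding points, a contradiction.

Hence $\dim(A/B)=r$. For any $B'$, group $2e$ of the chosen points into $e$ pairs. Each pair contains a zero with probability at least $b+\eta/4$. Zeros taken from different pairs are independent modulo $B'$. Revealing which of the $2e$ points are zeros therefore gives
$$\mathbf H(B''\mid B')\le2e\ln2+e(\rho-\eta/4)\ell .$$
Since $\alpha\ge\rho\ell$, we get $\Gamma(B'')-\Gamma(B')\ge e\eta\ell/5$ for large $q_0$. Iterating from $B$ to $A$ gives a total of at least $r\eta\ell/5>\ell$, contradicting (5). ∎

## 6 Proof of Lemma 5

We use the recursive partition along affine flags from Chen and Zhang's work on folded Reed–Solomon codes [CZ]. What we add is an encoding of the zeros by their gaps, which costs only a constant amount of entropy per point.

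**Lemma 9.** *In any configuration, let $T\subseteq S$ have $j\ge2$ points, of which $k$ are zeros. Let $G$ be a finite-valued random variable, and put $\theta=\mathbb E[k/j\mid G]$. There is a family of subsets $N\subseteq T$, with direction spaces $W_N\le V$ of dimensions $d_N\ge1$, together with random integers $t_N$ and numbers $e_N\ge0$, such that*
$$\sum_Nd_N=j-1,\qquad\sum_Nt_N=(k-1)_+,\qquad\sum_Ne_N\le3j\,\mathbb E H(\theta),$$
$$\mathbf H(W_N\mid G)\le(d_N-\mathbb Et_N)\ell+e_N .$$
*If $d_N=1$, then $t_N$ is the indicator that $Z$ vanishes on $N$.*

*Proof.* Build an ordered tree with root $T$. For a node $N$ of affine dimension $d\ge1$, choose affine subspaces $B_0\subset\dots\subset B_d$ of dimensions $0,\dots,d$, each spanned by points of $N$. The children of $N$ are the nonempty sets $N_i=N\cap(B_i\setminus B_{i-1})$, with $B_{-1}=\emptyset$. The leaves are the points of $T$, which we order from left to right. Our family consists of the internal nodes. Each has $d_N+1$ children, so $\sum d_N=j-1$.

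For $1\le i\le d_N$, the *cut* $(N,i)$ is the boundary just before $N_i$. It is *active* if both $N_i$ and some earlier child of $N$ contain zeros. In that case, let $z'$ be the first zero of $N_i$ and let $z$ be the zero preceding it. This matches the active cuts bijectively with the pairs of consecutive zeros. Let $t_N$ count the active cuts of $N$. The two claims about $t_N$ follow.

Label an inactive cut by $\bot$. Label an active cut by $(a,a')$, where $a$ counts the leaves strictly between $z$ and the cut, and $a'$ those strictly between the cut and $z'$. Let $e_N$ be the sum, over the cuts of $N$, of the entropy of the label given $G$.

Let $W_i$ be the direction space of $B_i$. The label of an active cut $(N,i)$ identifies a vector $z'-z\in W_i\setminus W_{i-1}$ on which $Z$ vanishes. Together with $Z|_{W_{i-1}}$, it therefore determines $Z|_{W_i}$. The chain rule gives the bound on $\mathbf H(W_N\mid G)$.

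Finally, condition on $G$. If $\theta\in\{0,1\}$, the labels are deterministic. Otherwise apply Gibbs' inequality to each label, with
$$Q(\bot)=1-\theta,\qquad Q(a,a')=\theta^3(1-\theta)^{a+a'}.$$
There are at most $k$ active cuts and at most $j-k$ inactive ones. The gaps between consecutive zeros are disjoint, so the numbers $a+a'$ sum to at most $j-k$. The sum of $-\ln Q$ over all cuts is thus at most $3k\ln\frac1\theta+2(j-k)\ln\frac1{1-\theta}$. Its conditional expectation is at most $3jH(\theta)$. ∎

**Proof of Lemma 5.** Let $H_0$ be the minimum of $H$ on $[p,p']$, and put $c_0=\min(c_1/2,H_0/6)$. Choose $\eta<1/4$ with $H(2\eta)\le c_0/12$.

Let $T$ be a cluster with at least two points. Fix $s_0\in T$, and let $G$ be the indicator that $s_0$ is a zero. Applying (F2) to the difference of $s_0$ and another point of $T$ gives $b\le\Pr[G=1]\le b+\eta$. Hence $\mathbf H(G)\le H(\rho)+H(\eta)$.

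Since $\alpha=\rho\ell+H(\rho)-O(1/q)$, for large $q_0$ every $W\le V$ of dimension $d\ge2$ satisfies
$$\mathbf H(W\mid G)\ge\alpha d-\mathbf H(G)\ge d(\rho\ell+H_0/3).\tag{6}$$

Call a line through two points of $T$ *exceptional* if $Z$ vanishes on it with probability greater than $b-c_0/\ell$. We claim there is at most one such line.

Suppose two exceptional lines are parallel, with direction $v$. Both vanishing events lie inside $\{Z(v)=0\}$, which has probability at most $b$. So they occur together with probability greater than $b-2c_0/\ell$, contradicting (F3).

Suppose instead that they have independent directions. Each vanishing event differs from $\{G=1\}$ with probability at most $2\eta$. So each direction $v$ satisfies
$$\mathbf H(Z(v)\mid G)\le H(2\eta)+\rho\ell+c_0<\rho\ell+H_0/3,$$
contradicting (6). This proves the claim.

Remove the points on the exceptional line, if there is one, and call the remainder $T'$. We may assume $j=|T'|\ge2$. Apply Lemma 9 to $T'$ and $G$. Since $\mathbb E|k/j-G|\le\eta$, concavity gives
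$$\mathbb EH(\theta)=\mathbb EH(|\theta-G|)\le H(\eta).$$
Every node satisfies
$$\ell(\mathbb Et_N-bd_N)\le e_N-c_0d_N .$$
For $d_N\ge2$ this follows from (6). For $d_N=1$ it holds because the line of $N$ is not exceptional. Summing and using (3),
$$\ell\big(w(T')+b-\pi(T')\big)\le3jH(\eta)-c_0(j-1)\le-c_0(j-1)/2 .$$
So $T'$ is tame. The left side is at least $-\ell$, so $j\le1+2\ell/c_0$. ∎

## 7 Larger alphabets

We prove Theorem 6. Let $\psi(x)=x\ell+3H(x)$. Choose $\alpha<(1-R)\ell$ with $(m+1)\psi(p)<\alpha m$, and apply Lemma 7.

Suppose $m+1$ codewords have average relative distance $x\le p$ from some center. Apply Lemma 9 with $G$ constant. Since $\mathbb E(k-1)_+\ge(m+1)(1-x)-1$,
$$\alpha m\le\sum_N\mathbf H(W_N)\le(m+1)\psi(x).$$
But $\psi$ is concave and $\psi(p)<\ell=\psi(1)$, so $\psi(x)\le\psi(p)$. This contradicts the choice of $\alpha$. ∎

## 8 Proof of the lower bounds in Theorems 1 and 2

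We use the following theorem of Mosheiff, Resch, Ron-Zewi, Silas and Wootters, stated here without coordinates.

**Theorem 10** ([MRRSW]; see [GLM+, Theorem 2.5]). *Fix an $\alpha$-expanding configuration with $\alpha>(1-R)\ell$. W.h.p., a random linear code $\mathcal C$ of rate $R$ admits an injective linear map $\phi:V\to\mathcal C$ with the following property. For uniform $i\in[n]$, the law of the functional $v\mapsto\phi(v)_i$ is within $O_{q,\dim V}(1/n)$ of the law of $Z|_V$.*

Fix $s_0\in S$. Choose $y$ so that the joint law of $(\phi(\cdot)_i,-y_i)$ approximates that of $(Z|_V,Z(s_0))$. The relative distance from $\phi(s-s_0)$ to $y$ then tends to $\Pr[Z(s)\ne0]$. So $L\ge|S|$ w.h.p. if all these probabilities are below $p$, and $\bar L\ge|S|$ w.h.p. if their average is below $p$.

We may assume $\varepsilon\le\varepsilon_0$, since otherwise the lower bounds follow from $L\ge1$. Put $\sigma=\rho((1+1/q)\varepsilon)$ and $\alpha=h(\sigma)$. Then $\alpha>(1-R)\ell$.

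Let $K\le\mathbb F_q^t$ have dimension $d\ge1$, and suppose the coordinates of each of its vectors sum to zero. Fix an information set $I$ of $K$. On $K$, each coordinate outside $I$ is a linear combination of the coordinates in $I$. We say it *uses* those with nonzero coefficients. By the zero-sum condition, every coordinate in $I$ is used by some coordinate outside $I$.

**Independent points.** This is the example of [GLM+], with an estimate that is uniform in $q$. Let $S$ be the standard basis of $\mathbb F_q^t$, and let $V$ be the zero-sum hyperplane. Let the values $Z(s)$ be independent with law $\nu_{p_1}$, where $p_1<p$ is arbitrarily close to $p$.

Let $K\le V$ have dimension $d\ge1$, and take its systematic basis. One basis vector has at least two nonzero coordinates, so its value has entropy at least $h(p_2)$, where $p_2=2p_1-\frac q{q-1}p_1^2$. Each further basis vector has its own information coordinate and adds at least $h(p_1)$. Hence
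$$\mathbf H(K)\ge dh(p_1)+h(p_2)-h(p_1)\ge d(\alpha-3\varepsilon\ell)+c\ell .$$
The last step holds because $(h(p_2)-h(p_1))/\ell$ is positive for each $q$ and tends to $p_1(1-p_1)$. The configuration is therefore $\alpha$-expanding when $3\varepsilon t\le c$. This gives $L\ge c/\varepsilon$.

**Independent lines.** Yuan and Zhu [YZ] used one full line, or several concurrent lines, padded with independent points, to bound $\bar L$ from below. We use many skew lines, which may be partial. Put
$$j^*=\lceil\sigma/(\sigma-p)\rceil-1,\qquad j=\min(q,j^*)\ge2,$$
and fix $J\subseteq\mathbb F_q$ of size $j$. Let $E$ have basis $u_1,v_1,\dots,u_t,v_t$. Let $V$ consist of the vectors whose $u$-coefficients sum to zero, and let
$$S=\{u_i+xv_i: i\in[t],\ x\in J\}.$$
Choose independent variables $\xi_i\sim\nu_\sigma$ and $x_i$ uniform in $J$. Set $Z(v_i)=\xi_i$ and $Z(u_i)=-x_i\xi_i$. Every point then has $\Pr[Z(s)\ne0]=\sigma(1-1/j)<p$.

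For $W\le V$, let $W_0=W\cap\langle v_1,\dots,v_t\rangle$. Let $K$ be the projection of $W$ to the $u$-coordinates, and let $d=\dim K$. Let $N=\{i:\xi_i\ne0\}$, and let $K_N$ be the projection of $K$ to the coordinates in $N$. Then
$$\mathbf H(W)\ge\mathbf H(W_0)+\mathbf H(W\mid\xi)\ge\alpha\dim W_0+\mathbb E[\dim K_N]\ln j.\tag{7}$$
For the first term, restrict to an information set of $W_0$. For the second, condition on the $x_i$ outside an information set of $K_N$. The remaining $x_i$ are then determined by $Z|_W$.

**Claim 11.** *For $d\ge1$ we have $\mathbb E\dim K_N\ge\sigma d+g(d)$, where $g(d)\ge\sigma(1-\sigma)$, and $g(d)\to\sigma$ as $d\to\infty$, uniformly in $\sigma\in[p,p']$.*

*Proof.* The coordinates in $N\cap I$ contribute $\sigma d$ in expectation. A coordinate outside $I$ that uses $a$ coordinates raises the rank with probability $\sigma(1-\sigma^a)$. This gives a gain of at least $\sigma(1-\sigma)$. It gives a gain of at least $\sigma(1-\sigma^{\sqrt d})$ if some coordinate has $a\ge\sqrt d$.

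Otherwise we can greedily find at least $\sqrt d$ coordinates outside $I$, each using a coordinate unused by its predecessors. This is an increasing chain in the sense of [GHK]. Each member raises the rank with probability at least $\sigma(1-\sigma)$, for a total gain of at least $\sqrt d\,\sigma(1-\sigma)$. ∎

Since $\alpha\le\sigma\ell+H(\sigma)$, inequality (7) shows that the configuration is $\alpha$-expanding provided
$$d\big(\sigma\ln(q/j)+H(\sigma)\big)\le g(d)\ln j\qquad\text{for all }1\le d<t.\tag{8}$$
In that case $L\ge tj$ w.h.p.

Now adjoin $t(j^*-j)$ further points, each in a new dimension and with an independent value of law $\nu_\sigma$. By the chain rule, this preserves $\alpha$-expansion. The average of $\Pr[Z(s)\ne0]$ becomes $\sigma(1-1/j^*)<p$. So $\bar L\ge tj^*$ w.h.p.

**Completing Theorem 1.** Condition (8) holds for $t=\lceil\sigma(1-\sigma)\ln j/\ln(2q/j)\rceil$. We have $j^*=\Theta(1/\varepsilon)$ and $j=\Theta(\min(q,1/\varepsilon))$.

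If $j\ge\sqrt q$, then $t\ge c\ell/\ln(2+q\varepsilon)$. Together with $L\ge c/\varepsilon$, this gives both lower bounds. If $j<\sqrt q$, then $\ln(2+q\varepsilon)\ge c\ell$, and both follow from $L\ge c/\varepsilon$ alone. ∎

**Completing Theorem 2.** Fix $\delta>0$, take $\varepsilon=(1-\delta)p/q$, and let $q\to\infty$. Then $j=q$, and (8) becomes $dH(\sigma)\le g(d)\ell$. By Claim 11, this holds for $t=\lfloor(1-\delta)\sigma\ell/H(\sigma)\rfloor$. For large $d$ use $g(d)\ge(1-\delta)\sigma$, and for bounded $d$ use $\ell\to\infty$. Hence w.h.p.
$$\varepsilon L\ge\varepsilon tq\ge\big((1-\delta)^2-o(1)\big)\frac{p^2}{H(p)}\ln q .$$
Let $\delta\to0$, and recall that $C_{p,q}\le\bar C_{p,q}$. ∎

## References

- [AGG+] O. Alrabiah, Z. Guo, V. Guruswami, R. Li, Z. Zhang. Random Reed–Solomon codes achieve list-decoding capacity with linear-sized alphabets. arXiv:2304.09445.
- [CZ] Y. Chen, Z. Zhang. Explicit folded Reed–Solomon and multiplicity codes achieve relaxed generalized Singleton bounds. STOC 2025.
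- [GG] R. Goyal, V. Guruswami, 2026. Result as reported in [YZ].
- [GHK] V. Guruswami, J. Håstad, S. Kopparty. On the list-decodability of random linear codes. arXiv:1001.1386.
- [GLM+] V. Guruswami, R. Li, J. Mosheiff, N. Resch, S. Silas, M. Wootters. Bounds for list-decoding and list-recovery of random linear codes. IEEE Trans. Inform. Theory, 2022. arXiv:2004.13247.
- [GLS] V. Guruswami, S. Li, M. Singhal. Average-radius list-decodability of random linear codes. arXiv:2608.22663.
- [KM] Kumar and Mon, 2026. Result as reported in [YZ] and [Sil].
- [LW] R. Li, M. Wootters. Improved list-decodability of random linear binary codes. arXiv:1801.07839.
- [MRRSW] J. Mosheiff, N. Resch, N. Ron-Zewi, S. Silas, M. Wootters. LDPC codes achieve list decoding capacity. FOCS 2020.
- [Sil] S. Silas. The list size of random linear and LDPC codes at capacity. arXiv:2609.06570.
- [YZ] C. Yuan, R. Zhu. List size bounds for random linear codes: list decoding and average radius list decoding. arXiv:2609.01070.
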